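\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{txfonts}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}^{n+1}}
\newcommand{\PBMO}{\mathrm{PBMO}}
\newcommand{\PCMO}{\mathrm{PCMO}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{\bf\Large A Direct Proof of the Parabolic Extrapolation of Compactness
and of the Commutator Characterizations of the Parabolic CMO Space
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 47B07; Secondary 42B25, 42B35, 47B47.
\endgraf \emph{Key words and phrases}. extrapolation of compactness,
parabolic Muckenhoupt weight, three lines theorem, parabolic CMO space.}}
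\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
We give a short proof of the theorem of Cao, Kong, Yang, Yuan, and Zhu which
extrapolates the compactness of a linear operator from one backward parabolic
Muckenhoupt weight to all forward ones. The proof consists of one monotone
iteration, one application of the three lines theorem, and a truncation. From
the theory of weights it takes only the openness of the parabolic Muckenhoupt
classes and the boundedness of the parabolic maximal operator. It quotes no
extrapolation theorem and no interpolation theorem for compact operators. We
also give short proofs of the same authors' characterizations of the parabolic
CMO space, and of the distance to it, by fractional commutators.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The underlying space is $\RR$, and the parameters $p\in(1,\infty)$ and
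$\gamma\in(0,1)$ stay fixed. Parabolic Muckenhoupt weights, studied by Kinnunen
and Saari \cite{KS} and by Kinnunen and Myyryl\"ainen \cite{KM}, carry Sawyer's
one-sided weights \cite{Saw} over to the geometry of the equation
$\partial_t(|u|^{p-2}u)=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. This geometry
is described by the metric
\[
d_p((x,t),(y,s)):=\max\left\{\|x-y\|_\infty,\,|t-s|^{1/p}\right\}.
\]
Its open ball $R=R(x,t,L)$ with center $(x,t)$ and radius $l(R):=L$ is called a
\emph{parabolic rectangle}. The \emph{lower} and \emph{upper parts} of $R$ with
\emph{time lag} $\gamma$ are
\[
R^-(\gamma):=\{(y,s)\in R:s<t-\gamma L^p\}\quad\text{and}\quad
R^+(\gamma):=\{(y,s)\in R:s>t+\gamma L^p\}.
\]
A \emph{weight} is a locally integrable function that is positive almost
everywhere. For $1<r\le q<\infty$, a weight $\omega$ belongs to
$A^\pm_{r,q}(\gamma)$ if
\[
[\omega]_{A^\pm_{r,q}(\gamma)}:=\sup_R
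\left[\fint_{R^\mp(\gamma)}\omega^q\right]^{1/q}
\left[\fint_{R^\pm(\gamma)}\omega^{-r'}\right]^{1/r'}<\infty.
\]
We write $w\in A^\pm_q(\gamma)$ if $w^{1/q}\in A^\pm_{q,q}(\gamma)$, and
$L^q(w)$ for the Lebesgue space of the measure $w\,dx\,dt$.

Hyt\"onen and Lappas \cite{HL} showed that the extrapolation of Rubio de Francia
\cite{RdF} applies to compactness as well as to boundedness. Mart\'in-Reyes and
Rivera-R\'ios \cite{MR} found the one-sided version, in which the compactness is
assumed for a weight of the opposite orientation. Our main purpose is to reprove
the parabolic version, due to Cao, Kong, Yang, Yuan, and Zhu
\cite[Theorem 1.1]{C}.

\begin{theorem}\label{main}
Suppose that $1<r_0\le q_0<\infty$, $1<r_1\le q_1<\infty$, and
$1<r\le q<\infty$ satisfy
\[
\frac1{r_0}-\frac1{q_0}=\frac1{r_1}-\frac1{q_1}=\frac1r-\frac1q,
\]
and that a linear operator $T$ has the following two properties.
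\begin{enumerate}
\item[\rm(i)] For every $\omega_0\in A^+_{r_0,q_0}(\gamma)$, it is bounded from
$L^{r_0}(\omega_0^{r_0})$ to $L^{q_0}(\omega_0^{q_0})$, with a bound that
depends on $\omega_0$ only through $[\omega_0]_{A^+_{r_0,q_0}(\gamma)}$.
\item[\rm(ii)] For some $\omega_1\in A^-_{r_1,q_1}(\gamma)$, it is compact from
$L^{r_1}(\omega_1^{r_1})$ to $L^{q_1}(\omega_1^{q_1})$.
\end{enumerate}
Then $T$ is compact from $L^r(\omega^r)$ to $L^q(\omega^q)$ for every
$\omega\in A^+_{r,q}(\gamma)$.
\end{theorem}

\begin{remark}\label{reading}
(i) As in \cite{C}, the operator on $L^r(\omega^r)$ is the continuous extension
of $T$ from the space $\mathscr D$ of bounded measurable functions with bounded
support. We use the hypotheses only on $\mathscr D$.

(ii) The bound in Theorem \ref{main}(i), say
$\mathcal N([\omega_0]_{A^+_{r_0,q_0}(\gamma)})$, is automatically uniform over
all $\omega_0$ with $[\omega_0]_{A^+_{r_0,q_0}(\gamma)}\le K$, even if
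$\mathcal N$ is not monotone. To see this, take a Lebesgue point $(x_0,t_0)$ of
both $\omega_0^{q_0}$ and $\omega_0^{-r_0'}$, and multiply $\omega_0$ by
$\tau\ge1$ on $\{t<t_0\}$. The new characteristic is continuous in $\tau$, and
small rectangles centered at $(x_0,t_0)$ show that it is at least $\tau$. It
therefore equals $K$ for some $\tau\in[1,K]$, which gives the bound
$K\mathcal N(K)$ for $\omega_0$.
\end{remark}

The proof in \cite{C} follows the scheme of \cite{HL,MR}, which has four stages.
Boundedness is first extrapolated by the theorem of \cite{CB}. An auxiliary
weight and auxiliary exponents are then built from four reverse H\"older
inequalities and a change of the time lag. Next, the target spaces are
identified as complex interpolation spaces. Finally, the Cwikel--Kalton theorem
\cite{CK} is applied. Variants of this scheme use other abstract theorems on
compact operators \cite{LWY,LN} or weighted Fr\'echet--Kolmogorov criteria
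\cite{COY}; see also \cite{Mar} for estimates of essential norms.

We prove instead, straight from the hypotheses, that
\[
\|\one_ET\one_F\|_{L^r(\omega^r)\to L^q(\omega^q)}\lesssim
\|\one_ET\one_F\|^\theta_{L^{r_1}(\omega_1^{r_1})\to L^{q_1}(\omega_1^{q_1})}
\]
for some $\theta>0$ and all measurable sets $E$ and $F$. Compactness then
follows by truncation. The point is that a single majorant $H$ yields weights
for all exponents at once, and that these weights have enough spare
integrability to absorb a small power of $\omega_1^{-1}$. Thus boundedness does
not have to be extrapolated beforehand, the time lag never changes, and
$\omega_1$ needs no self-improvement. We quote only two facts about weights
(Lemma \ref{KMlemma}). The first is a corollary of the reverse H\"older
inequality used in \cite{C}, and the second already underlies the extrapolation
theorem of \cite{CB}.

The individual devices are classical. The iteration is that of Rubio de Francia.
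We apply it to two operators together, as in \cite{CJR}, and in the monotone form
that goes back to Gagliardo \cite{Gag}. Self-improved maximal bounds were used
to extrapolate compactness by Lorist and Nieraeth \cite{LN}. Complex powers of
weights come from Stein and Weiss \cite{SW}. Transferring compactness through
restrictions to small sets is an idea from Krasnosel'ski\u{\i}'s theory of compact
operators on Lebesgue spaces \cite{Kra}. Our contribution is the way in which
they are combined.

We turn to the application given in \cite{C}. Let $\PBMO$ consist of all
real-valued $b\in L^1_{\rm loc}$ with
$\|b\|_{\PBMO}:=\sup_R\fint_R|b-b_R|<\infty$, where $b_R:=\fint_Rb$. Let $\PCMO$
be the closure in $\PBMO$ of the real-valued $C_{\rm c}^\infty$ functions, and
let $\dist(b,\PCMO)$ be the distance in this seminorm. For $\alpha\in(0,1)$,
$\xi=(x,t)$, and $\eta=(y,s)$, put
\[
\kappa(\xi,\eta):=\frac{\one_{\{s-t>\gamma\|x-y\|_\infty^p\}}}
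{[d_p(\xi,\eta)]^{(n+p)(1-\alpha)}}
\quad\text{and}\quad\Delta b(\xi,\eta):=b(\xi)-b(\eta).
\]
The \emph{parabolic fractional integral} $I_\alpha^{\gamma+}$ and its
\emph{commutator} $[b,I_\alpha^{\gamma+}]_k$ are the integral operators with
kernels $\kappa$ and $(\Delta b)^k\kappa$. The next result is
\cite[Theorem 1.4]{C}.

\begin{theorem}\label{cmo}
Let $\alpha\in(0,1)$, and let $b\in L^1_{\rm loc}$ be real-valued. Call
$(k,r,q)$ admissible if $k\in\mathbb N$, $1<r<q<\infty$, and
$\frac1r-\frac1q=\alpha$. The following are equivalent, where compactness refers
to $[b,I_\alpha^{\gamma+}]_k:L^r(\omega^r)\to L^q(\omega^q)$.
\begin{enumerate}
\item[\rm(i)] $b\in\PCMO$.
\item[\rm(ii)] Compactness holds for all admissible $(k,r,q)$ and all
$\omega\in A^+_{r,q}(\gamma)$.
\item[\rm(iii)] It holds for some admissible $(k,r,q)$ and all
$\omega\in A^+_{r,q}(\gamma)$.
\item[\rm(iv)] It holds for some admissible $(k,r,q)$ and $\omega\equiv1$.
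\item[\rm(v)] It holds for some admissible $(k,r,q)$ and some
$\omega\in A^-_{r,q}(\gamma)$.
\end{enumerate}
\end{theorem}

We obtain it, without extrapolation, from the following estimates. Their case
$\omega\equiv1$ is \cite[Theorem 1.6]{C}. Here $\|\cdot\|_{\rm e}$ denotes the
distance to the compact operators from $L^r(\omega^r)$ to $L^q(\omega^q)$.

\begin{theorem}\label{distance}
Let $\alpha$ and $b$ be as in Theorem \ref{cmo}, let $(k,r,q)$ be admissible,
and let $S:=[b,I_\alpha^{\gamma+}]_k$.
\begin{enumerate}
\item[\rm(i)] If $\omega\in A^+_{r,q}(\gamma)$ and $b\in\PBMO$, then
$\|S\|_{\rm e}\lesssim[\dist(b,\PCMO)]^k$.
\item[\rm(ii)] If $\omega\in A^-_{r,q}(\gamma)$ and $S$ is bounded from
$L^r(\omega^r)$ to $L^q(\omega^q)$, then $b\in\PBMO$ and
$[\dist(b,\PCMO)]^k\lesssim\|S\|_{\rm e}$.
\end{enumerate}
The implicit constants do not depend on $b$.
\end{theorem}

Section \ref{s2} contains the whole proof of Theorem \ref{main}. Section
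\ref{s3} proves Theorems \ref{cmo} and \ref{distance}. The separate
interpolation theorem \cite[Theorem 1.7]{C} is neither used nor reproved here.

We close with some conventions. Operators act on complex functions; a real
operator is replaced by its complexification. We write $A\lesssim B$ for
$A\le CB$, and $\langle f,g\rangle:=\int fg$. We set
\[
X:=L^r(\omega^r),\quad Y:=L^q(\omega^q),\quad
X^*:=L^{r'}(\omega^{-r'}),\quad Y^*:=L^{q'}(\omega^{-q'}),
\]
and add the subscript $1$ for the spaces associated with $(r_1,q_1,\omega_1)$.
If $\omega\in A^\pm_{r,q}(\gamma)$, then $\omega^q$ and $\omega^{-r'}$ are
locally integrable. Since $r\le q$ and $q'\le r'$, the space $\mathscr D$ is
then a dense subspace of all four spaces. Finally, $B_N:=R(\mathbf 0,0,N)$,
$\varphi(\xi):=e^{-\pi|\xi|^2}$, and $\mu$ is the probability measure
$\varphi\,d\xi$.

\section{Proof of Theorem \ref{main}}\label{s2}

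We first construct the majorant, then prove the restricted norm inequality, and
finally truncate. The uncentered parabolic maximal operators are
\[
M^{\gamma\pm}f(\xi):=\sup_{R:\ \xi\in R^\mp(\gamma)}\fint_{R^\pm(\gamma)}|f|.
\]
The two facts that we quote are \cite[Corollary 5.4 and Theorem 6.2]{KM} and
their time reversals. For the first one, see also \cite[Theorem 5.2]{KS}.

\begin{lemma}\label{KMlemma}
Let $\lambda\in(1,\infty)$ and $w\in A^\pm_\lambda(\gamma)$. Then
$w\in A^\pm_{\lambda-\delta}(\gamma)$ for some $\delta\in(0,\lambda-1)$, and
$M^{\gamma\pm}$ is bounded on $L^\lambda(w)$.
\end{lemma}

Let $\|f\|_{u,E}:=(\fint_E|f|^u)^{1/u}$, which means the essential supremum of
$|f|$ on $E$ when $u=\infty$. For $a,b\ge0$ and a measurable function $w$ with
$0<w<\infty$ almost everywhere, put
\[
[w]_{a,b}:=\sup_R\|w\|_{1/a,R^-(\gamma)}\,\|w^{-1}\|_{1/b,R^+(\gamma)}.
\]
Then $[w]_{A^+_{r,q}(\gamma)}=[w]_{1/q,1/r'}$ and
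$[w]_{A^-_{r,q}(\gamma)}=[w^{-1}]_{1/r',1/q}$. By H\"older's inequality, for
$c_j>0$,
\begin{equation}\label{holder}
\Big[\prod_jw_j^{c_j}\Big]_{a,b}\le\prod_j[w_j]_{a_j,b_j}^{c_j}
\quad\text{if}\quad a\ge\sum_jc_ja_j\ \text{ and }\ b\ge\sum_jc_jb_j.
\end{equation}

\begin{lemma}\label{majorant}
Let $1<r\le q<\infty$ and $\omega\in A^+_{r,q}(\gamma)$. There are
$\sigma\in(0,1)$ and $K\ge1$ with the following property. For every positive
$h\in L^1$ there is $H\ge h$ such that $\|H\|_{L^1}\le2\|h\|_{L^1}$ and
\[
\left[\omega H^{1/\tilde q-1/q}\right]_{\sigma/\tilde q,\,\sigma/\tilde r'}\le K
\]
whenever $1<\tilde r\le\tilde q<\infty$ and
$\frac1{\tilde r}-\frac1{\tilde q}=\frac1r-\frac1q$.
\end{lemma}

\begin{proof}
Let $\beta:=\frac1q+\frac1{r'}=\frac1{\tilde q}+\frac1{\tilde r'}$. By
definition, $w_+:=\omega^q\in A^+_{\beta q}(\gamma)$ and
$w_-:=\omega^{-r'}\in A^-_{\beta r'}(\gamma)$. By Lemma \ref{KMlemma}, we can
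choose $\sigma<1$ so close to $1$ that $\lambda_+:=\sigma\beta q$ and
$\lambda_-:=\sigma\beta r'$ exceed $1$ and
$w_\pm\in A^\pm_{\lambda_\pm}(\gamma)$. For $u\ge0$, define
\[
\mathcal Mu:=\sum_\pm w_\pm
\left[M^{\gamma\pm}\left((u/w_\pm)^{1/\lambda_\pm}\right)\right]^{\lambda_\pm}.
\]
This operator is monotone. By Lemma \ref{KMlemma} again, there is $K\ge1$ with
$\|\mathcal Mu\|_{L^1}\le\frac K2\|u\|_{L^1}$ for all $u\ge0$.

Set $H_0:=h$ and $H_{j+1}:=h+K^{-1}\mathcal MH_j$. By induction, the $H_j$
increase and $\|H_j\|_{L^1}\le2\|h\|_{L^1}$. Let $H$ be their limit. Monotone
convergence gives $\|H\|_{L^1}\le2\|h\|_{L^1}$ and
$\mathcal MH=\lim_j\mathcal MH_j\le KH$. Hence, for every $R$,
\[
\|H/w_\pm\|_{1/\lambda_\pm,R^\pm(\gamma)}\le KH/w_\pm
\quad\text{almost everywhere on }R^\mp(\gamma).
\]
In other words, $[\omega^qH^{-1}]_{0,\lambda_+}\le K$ and
$[\omega^{r'}H]_{\lambda_-,0}\le K$.

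The numbers $c_+:=1/(\beta q\tilde r')$ and $c_-:=1/(\beta r'\tilde q)$ satisfy
$qc_++r'c_-=1$ and $c_--c_+=\frac1{\tilde q}-\frac1q$. Therefore
\[
\omega H^{1/\tilde q-1/q}=(\omega^qH^{-1})^{c_+}(\omega^{r'}H)^{c_-}.
\]
Since $c_-\lambda_-=\sigma/\tilde q$, $c_+\lambda_+=\sigma/\tilde r'$, and
$c_++c_-\le1$, the lemma follows from \eqref{holder}.
\end{proof}

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{main}, for every
$\omega\in A^+_{r,q}(\gamma)$ there are $\theta\in(0,1)$ and $C>0$ such that,
for all measurable sets $E$ and $F$,
\[
\|\one_ET\one_F\|_{X\to Y}\le C\|\one_ET\one_F\|_{X_1\to Y_1}^\theta.
\]
\end{proposition}

\begin{proof}
Let $f,g\in\mathscr D$ vanish outside $F$ and $E$, respectively, with
$\|f\|_X\le1$ and $\|g\|_{Y^*}\le1$. By duality, it suffices to estimate
$\langle Tf,g\rangle$. Apply Lemma \ref{majorant} to
$h:=|f\omega|^r+|g/\omega|^{q'}+\varphi$, so that $\|H\|_{L^1}\le6$. For
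$i\in\{0,1\}$, put
\[
W_i:=\omega H^{1/q_i-1/q}=\omega H^{1/r_i-1/r}.
\]
From $h\le H$ we get $|f|W_i\le H^{1/r_i}$ and $|g|/W_i\le H^{1/q_i'}$. Thus
\begin{equation}\label{six}
\|fW_i\|_{L^{r_i}}\le6\quad\text{and}\quad\|g/W_i\|_{L^{q_i'}}\le6.
\end{equation}

Now let
\[
\rho:=W_1/\omega_1,\qquad
\varepsilon:=(1-\sigma)\min\{1/q_0,\,1/r_0'\},\qquad
V:=W_0\rho^\varepsilon.
\]
Since $\frac1{q_1}+\frac1{r_1'}\le1$, inequality \eqref{holder} applies and gives
\[
[V]_{1/q_0,1/r_0'}\le[W_0]_{\sigma/q_0,\sigma/r_0'}
[W_1]_{\sigma/q_1,\sigma/r_1'}^\varepsilon
[\omega_1^{-1}]_{1/r_1',1/q_1}^\varepsilon
\le K^{1+\varepsilon}[\omega_1]_{A^-_{r_1,q_1}(\gamma)}^\varepsilon.
\]
So $V\in A^+_{r_0,q_0}(\gamma)$, and the norm of
$T:L^{r_0}(V^{r_0})\to L^{q_0}(V^{q_0})$ is at most a constant $C_0$ independent
of $f$, $g$, $E$, and $F$; see Remark \ref{reading}(ii).

Let $f_m$ and $g_m$ be the restrictions of $f$ and $g$ to
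$\{1/m\le\rho\le m\}$. The function
\[
\Phi(z):=\left\langle T(f_m\rho^z),\,g_m\rho^{-z}\right\rangle
\]
is entire and bounded on vertical strips, because $T:X_1\to Y_1$ is bounded. If
$\operatorname{Re}z=1$, then $|\rho^z|\omega_1=W_1$, and \eqref{six} gives
$|\Phi(z)|\le36\|\one_ET\one_F\|_{X_1\to Y_1}$. If
$\operatorname{Re}z=-\varepsilon$, then $|\rho^z|V=W_0$, and \eqref{six} gives
$|\Phi(z)|\le36C_0$. By the three lines theorem, with
$\theta:=\varepsilon/(1+\varepsilon)$,
\[
|\langle Tf_m,g_m\rangle|=|\Phi(0)|
\le36C_0^{1-\theta}\|\one_ET\one_F\|_{X_1\to Y_1}^\theta.
\]
As $m\to\infty$, we have $f_m\to f$ in $X_1$ and $g_m\to g$ in $Y_1^*$, which
proves the proposition.
\end{proof}

Compactness enters through the following well-known observation.

\begin{lemma}\label{small}
Let $1<r\le q<\infty$, let $\omega$ be any weight, and let $S:X\to Y$ be
compact. Then $\|\one_ES\|_{X\to Y}+\|S\one_E\|_{X\to Y}\to0$ as $\mu(E)\to0$.
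\end{lemma}

\begin{proof}
For each $u\in Y$, absolute continuity of the integral gives
$\|\one_Eu\|_Y\to0$ as $\mu(E)\to0$. Multiplication by $\one_E$ is a contraction,
so the convergence is uniform on totally bounded subsets of $Y$. Hence
$\|\one_ES\|\to0$. The same argument for the compact operator $S^*:Y^*\to X^*$
gives $\|S\one_E\|=\|\one_ES^*\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} with $E=F=\RR$ shows that $T:X\to Y$ is bounded. Let
$\mathcal U$ and $\mathcal U^*$ be the intersections of $\mathscr D$ with the
unit balls of $X$ and $Y^*$. We must show that $T(\mathcal U)$ is totally bounded
in $Y$.

For $u\in\mathcal U\cup\mathcal U^*$ and $N\in\mathbb N$, let
$E_N(u):=\{|u|>N\}\cup B_N^{\rm c}$ and $u^N:=u-u\one_{E_N(u)}$. Then
$|u^N|\le N\one_{B_N}$. For $L\le N$, Chebyshev's and H\"older's inequalities
give
\[
\mu(E_N(u))\le\mu(B_L^{\rm c})
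+N^{-1}\left(\|\one_{B_L}\|_{X^*}+\|\one_{B_L}\|_Y\right).
\]
So $\mu(E_N(u))\to0$ as $N\to\infty$, uniformly in $u$.

Let $\delta>0$. By Lemma \ref{small}, applied to $T:X_1\to Y_1$, and by
Proposition \ref{key}, we can fix $N$ so that, for all $f\in\mathcal U$ and
$g\in\mathcal U^*$,
\[
\left|\langle Tf,g\rangle-\langle Tf^N,g^N\rangle\right|
\le\|T\one_{E_N(f)}\|_{X\to Y}+\|\one_{E_N(g)}T\|_{X\to Y}\le\delta.
\]
Taking the supremum over $g$, we obtain, for all $f_1,f_2\in\mathcal U$,
\[
\|Tf_1-Tf_2\|_Y\le2\delta+N\|\one_{B_N}\|_{Y_1^*}\|Tf_1^N-Tf_2^N\|_{Y_1}.
\]
The set $\{f^N:f\in\mathcal U\}$ is bounded in $X_1$, so its image under $T$ is
totally bounded in $Y_1$. Hence $T(\mathcal U)$ has a finite $3\delta$-net in
$Y$. Theorem \ref{main} is proved.
\end{proof}

\section{Proofs of Theorems \ref{cmo} and \ref{distance}}\label{s3}

In this section, $(k,r,q)$ is admissible, $I:=I_\alpha^{\gamma+}$, and a kernel
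is identified with its integral operator. Operator norms are taken from $X$ to
$Y$. Two lemmas give the upper estimate in Theorem \ref{distance}, and two more
give the lower one.

We quote two earlier boundedness results. If $\omega\in A^+_{r,q}(\gamma)$, then
$I:X\to Y$ is bounded \cite[Theorem 5.7]{KYYZ}, and so is $[c,I]_j:X\to Y$ for
all $c\in\PBMO$ and $j\in\mathbb N$ \cite[Theorem 1.9]{CB}. We use them in the
following form.

\begin{lemma}\label{bound}
If $\omega\in A^+_{r,q}(\gamma)$, then
$\||\Delta c|^k\kappa\|\lesssim\|c\|_{\PBMO}^k$ for all $c\in\PBMO$.
\end{lemma}

\begin{proof}
The quantity $\||\Delta c|^k\kappa\|^{1/k}$ is the supremum of
$[\iint|\Delta c|^k\kappa\,g(\xi)f(\eta)\,d\xi\,d\eta]^{1/k}$ over nonnegative
unit vectors $f\in X$ and $g\in Y^*$. It is finite because
$|\Delta c|^k\le1+(\Delta c)^{2k}$. By Minkowski's inequality and Fatou's lemma,
it is a lower semicontinuous seminorm on the Banach space $\PBMO/\mathbb R$. By
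Baire's theorem, it is continuous.
\end{proof}

Like \cite{C} and \cite{AN}, we prove compactness by truncating the kernel. Here
the tails need no computation, because the truncated kernel is dominated by one
of rank one.

\begin{lemma}\label{difference}
Let $\omega\in A^+_{r,q}(\gamma)$, $c\in\PBMO$, and $a\in C_{\rm c}^\infty$.
Then $[c+a,I]_k-[c,I]_k$ is compact from $X$ to $Y$.
\end{lemma}

\begin{proof}
The kernel $G$ of this operator satisfies
$|G|\lesssim|\Delta a|(1+|\Delta c|)^{k-1}\kappa$, and
$|\Delta a|\lesssim\min\{1,d_p\}$. Let $G_N$ be the restriction of $G$ to
$\{d_p\ge1/N,\ |\Delta c|\le N\}$. Then
$|G-G_N|\lesssim N^{-1}(1+|\Delta c|)^k\kappa$, so $\|G-G_N\|\to0$ by Lemma
\ref{bound}. It remains to show that each $G_N$ is compact. From now on,
constants may depend on $N$.

Choose $L$ with $\operatorname{supp}a\subset B_L$. Suppose that
$\xi=(x,t)\in B_L$, $\eta=(y,s)$, $d_p(\xi,\eta)\ge1/N$, and
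$\kappa(\xi,\eta)>0$. Consider the points $\xi'=(x',t')$ such that $t-2<t'<t-1$
and each $x_i'$ lies in the unit interval that starts at $x_i$ and points
towards $y_i$ (in either direction if $x_i=y_i$). They form a subset of
$B_{L+2}$ of measure $1$. Since $|x_i'-y_i|\le\max\{|x_i-y_i|,1\}$, they satisfy
\[
\gamma\|x'-y\|_\infty^p\le\gamma\|x-y\|_\infty^p+1<s-t'
\quad\text{and}\quad d_p(\xi',\eta)\le(1+2N)d_p(\xi,\eta).
\]
Thus $\kappa(\xi,\eta)\lesssim\kappa(\xi',\eta)$, and integration in $\xi'$ gives
$\kappa(\xi,\eta)\lesssim I^*\one_{B_{L+2}}(\eta)$. By the symmetry
$\kappa(\xi,\eta)=\kappa(-\eta,-\xi)$, we also have
$\kappa(\xi,\eta)\lesssim I\one_{B_{L+2}}(\xi)$ when $\eta\in B_L$ and
$d_p(\xi,\eta)\ge1/N$. Since $G$ vanishes unless $\xi$ or $\eta$ lies in $B_L$,
\[
|G_N(\xi,\eta)|\lesssim u(\xi)v(\eta),\quad\text{where}\quad
u:=\one_{B_L}+I\one_{B_{L+2}}\in Y,\quad
v:=\one_{B_L}+I^*\one_{B_{L+2}}\in X^*.
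\]
If $f_j\to0$ weakly in $X$, then $G_Nf_j\to0$ almost everywhere and
$|G_Nf_j|\lesssim u$. By dominated convergence, $\|G_Nf_j\|_Y\to0$. As $X$ is
reflexive, $G_N$ is compact.
\end{proof}

For the lower estimate, put $O(b,R):=\fint_R\fint_R|\Delta b|$. Then
$\fint_R|b-b_R|\le O(b,R)\le2\fint_R|b-m|$ for every constant $m$. Define
\[
\mathcal R_N:=\{R:R\subset B_N,\ l(R)\ge1/N\}\quad\text{and}\quad
\mathcal V(b):=\lim_{N\to\infty}\sup_{R\notin\mathcal R_N}O(b,R).
\]
The next lemma is a quantitative form of Uchiyama's criterion \cite{U}; compare
\cite[Lemma 2.4]{C}. We prove it by the familiar device of truncating at the
level of a logarithm.

\begin{lemma}\label{uchiyama}
For all $b\in\PBMO$, $\dist(b,\PCMO)\lesssim\mathcal V(b)$.
\end{lemma}

\begin{proof}
Let $\ell(\xi):=\log d_p(\xi,0)$. If the center of $R$ is at distance at least
$2l(R)$ from the origin, then $O(\ell,R)\le\log3$. Otherwise
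$O(\ell,R)\lesssim O(\ell,B_{3l(R)})=O(\ell,B_1)$. So $O(\ell,R)\lesssim1$ for
all $R$.

Let $A>\mathcal V(b)$, and fix $N$ such that $O(b,R)\le A$ for
$R\notin\mathcal R_N$. Set
\[
\phi_j:=\max\{0,\,j-A\max\{\ell,0\}\}\quad\text{and}\quad
b_j:=\max\{-\phi_j,\,\min\{b,\phi_j\}\}.
\]
Then $b_j\in\mathscr D$, $b_j\to b$ in $L^1_{\rm loc}$, and
$|\Delta b_j|\le|\Delta b|+A|\Delta\ell|$. Hence $O(b_j,R)\lesssim A$ for
$R\notin\mathcal R_N$.

Let $a:=b_j*\psi\in C_{\rm c}^\infty$, where $\psi\ge0$ is a mollifier supported
in $B_1$. Take $j$ large and then the support of $\psi$ small. This makes
$\|b-a\|_{L^1(B_{N+2})}$ so small that $O(b-a,R)\le A$ for all
$R\in\mathcal R_{N+2}$. If $R\notin\mathcal R_{N+2}$, then
$R-\zeta\notin\mathcal R_N$ for every $\zeta\in B_1$, and so
\[
O(b-a,R)\le O(b,R)+\sup_{\zeta\in B_1}O(b_j,R-\zeta)\lesssim A.
\]
Thus $\|b-a\|_{\PBMO}\lesssim A$. Now let $A$ decrease to $\mathcal V(b)$.
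\end{proof}

The last lemma uses the median method \cite{LOR}, as in
\cite[Lemma 2.5 and Corollary 2.6]{C}. It needs the integral formula for the
commutator only for those $f\in\mathscr D$ for which $bf$ is bounded.

\begin{lemma}\label{median}
Let $\omega\in A^-_{r,q}(\gamma)$, let $b\in L^1_{\rm loc}$ be real-valued, and
suppose that $S:=[b,I]_k$ is bounded from $X$ to $Y$. Then every $R$ has a
translate $R^*$ such that $d_p(R,R^*)\ge2l(R)$ and
$[O(b,R)]^k\lesssim\|\one_RS\one_{R^*}\|$.
\end{lemma}

\begin{proof}
Fix $\Lambda$ with $\Lambda-1\ge\max\{2^{p-1},\gamma(\Lambda+1)\}$. For
$R=R(x_0,t_0,L)$, put
\[
R^*:=R(x_0,t_0+2\Lambda L^p,L)\quad\text{and}\quad
P:=R\left(x_0,t_0+\Lambda L^p,(\Lambda+1)^{1/p}L\right).
\]
Then $R\subset P^-(\gamma)$, $R^*\subset P^+(\gamma)$, and $|P|\lesssim|R|$. For
$(x,t)\in R$ and $(y,s)\in R^*$, we have
$\|x-y\|_\infty^p\le(2L)^p<s-t\lesssim L^p$. Hence $d_p(R,R^*)\ge2L$ and
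$\kappa\gtrsim|R|^{\alpha-1}$ on $R\times R^*$.

Let $m$ be a median of $b$ on $R^*$. Choose sets
$F_\pm\subset R^*\cap\{\pm(b-m)\le0\}$ of measure at least $|R|/4$ on which $b$
is bounded. If $\xi\in R$ and $\pm(b(\xi)-m)\ge0$, then
$\pm\Delta b(\xi,\eta)\ge|b(\xi)-m|$ for all $\eta\in F_\pm$. Therefore
$|R|^\alpha|b-m|^k\lesssim|S\one_{F_+}|+|S\one_{F_-}|$ almost everywhere on $R$.
Integrating over $R$, we get
\[
|R|^{1+\alpha}[O(b,R)]^k\lesssim
\|\one_RS\one_{R^*}\|\,\|\one_{R^*}\|_X\|\one_R\|_{Y^*}.
\]
Finally, $r\le q$, $q'\le r'$, and $\frac1r+\frac1{q'}=1+\alpha$, so that
\[
\|\one_{R^*}\|_X\|\one_R\|_{Y^*}\lesssim
|R|^{1+\alpha}\|\omega\|_{q,P^+(\gamma)}\|\omega^{-1}\|_{r',P^-(\gamma)}
\le|R|^{1+\alpha}[\omega]_{A^-_{r,q}(\gamma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
For real-valued $a\in C_{\rm c}^\infty$, Lemmas \ref{difference} and \ref{bound}
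give $\|S\|_{\rm e}\le\|[b-a,I]_k\|\lesssim\|b-a\|_{\PBMO}^k$. Taking the infimum
over $a$ proves (i).

Under the assumptions of (ii), Lemma \ref{median} shows that $b\in\PBMO$. Choose
$R_N\notin\mathcal R_N$ with $O(b,R_N)\to\mathcal V(b)$. Along a subsequence,
either $l(R_N)\to0$, or $R_N$ escapes to infinity with bounded size, or
$l(R_N)\to\infty$. In the first two cases, $\mu(R_N)\to0$. In the third, at least
one of $R_N$ and $R_N^*$ misses $B_{l(R_N)}$. So in all cases
$\min\{\mu(R_N),\mu(R_N^*)\}\to0$. By Lemma \ref{small},
$\|\one_{R_N}S_0\one_{R_N^*}\|\to0$ for every compact $S_0:X\to Y$. Lemma
\ref{median} now yields $[\mathcal V(b)]^k\lesssim\|S-S_0\|$, and Lemma
\ref{uchiyama} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cmo}]
Theorem \ref{distance}(i) shows that (i) implies (ii). The chain
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) holds because the weight
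$1$ belongs to both $A^+_{r,q}(\gamma)$ and $A^-_{r,q}(\gamma)$. Theorem
\ref{distance}(ii) shows that (v) implies (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} R. Arai and E. Nakai, Compact commutators of Calder\'on--Zygmund and
generalized fractional integral operators with a function in generalized
Campanato spaces on generalized Morrey spaces, Tokyo J. Math. 42 (2019),
471--496.

\bibitem{CB} M. Cao, W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic
extrapolation and its applications to characterizing parabolic BMO spaces via
parabolic fractional commutators, J. Geom. Anal. (2026), arXiv:2503.19393.

\bibitem{C} M. Cao, W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic extrapolation
of compactness with applications to characterizations of the parabolic CMO space
via parabolic fractional commutators, arXiv:2611.05933.

\bibitem{COY} M. Cao, A. Olivo and K. Yabuta, Extrapolation for multilinear
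compact operators and applications, Trans. Amer. Math. Soc. 375 (2022),
5011--5070.

\bibitem{CJR} R. Coifman, P. W. Jones and J. L. Rubio de Francia, Constructive
decomposition of BMO functions and factorization of $A_p$ weights, Proc. Amer.
Math. Soc. 87 (1983), 675--676.

\bibitem{CK} M. Cwikel and N. J. Kalton, Interpolation of compact operators by
the methods of Calder\'on and Gustavsson--Peetre, Proc. Edinburgh Math. Soc. (2)
38 (1995), 261--276.

\bibitem{Gag} E. Gagliardo, On integral transformations with positive kernel,
Proc. Amer. Math. Soc. 16 (1965), 429--434.

\bibitem{HL} T. Hyt\"onen and S. Lappas, Extrapolation of compactness on weighted
spaces, Rev. Mat. Iberoam. 39 (2023), 91--122.

\bibitem{KM} J. Kinnunen and K. Myyryl\"ainen, Characterizations of parabolic
Muckenhoupt classes, Adv. Math. 444 (2024), Paper No. 109612, arXiv:2306.07600.

\bibitem{KS} J. Kinnunen and O. Saari, Parabolic weighted norm inequalities and
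partial differential equations, Anal. PDE 9 (2016), 1711--1736.

\bibitem{KYYZ} W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic Muckenhoupt
weights characterized by parabolic fractional maximal and integral operators with
time lag, Canad. J. Math. (2025), arXiv:2410.04483.

\bibitem{Kra} M. A. Krasnosel'ski\u{\i}, On a theorem of M. Riesz, Soviet Math.
Dokl. 1 (1960), 229--231.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, Commutators of
singular integrals revisited, Bull. Lond. Math. Soc. 51 (2019), 107--119.

\bibitem{LWY} S. Liu, H. Wu and D. Yang, A note on extrapolation of compactness,
Collect. Math. (2023), arXiv:2106.03295.

\bibitem{LN} E. Lorist and Z. Nieraeth, Extrapolation of compactness on Banach
function spaces, J. Fourier Anal. Appl. 30 (2024), arXiv:2306.11449.

\bibitem{Mar} J. J. Mar\'in, The bounded approximation property in Banach
function lattices, interpolation of the essential norm, and applications,
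arXiv:2611.14807.

\bibitem{MR} F. J. Mart\'in-Reyes and I. P. Rivera-R\'ios, A note on one sided
extrapolation of compactness and applications, arXiv:2406.11663.

\bibitem{RdF} J. L. Rubio de Francia, Factorization theory and $A_p$ weights,
Amer. J. Math. 106 (1984), 533--547.

\bibitem{Saw} E. Sawyer, Weighted inequalities for the one-sided
Hardy--Littlewood maximal functions, Trans. Amer. Math. Soc. 297 (1986), 53--61.

\bibitem{SW} E. M. Stein and G. Weiss, Interpolation of operators with change of
measures, Trans. Amer. Math. Soc. 87 (1958), 159--172.

\bibitem{U} A. Uchiyama, On the compactness of operators of Hankel type,
T\^ohoku Math. J. (2) 30 (1978), 163--171.

\end{thebibliography}

\end{document}
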